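\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\eps{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Refined strong multiplicity one for congruences on GL($n$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue for congruences of Ramakrishnan's density conjecture. If the Hecke eigenvalues of two regular algebraic cuspidal representations of $\GL(n)$ over a totally real or CM field are congruent modulo an ideal outside a set of places of density less than $1/(2n^2)$, then they are congruent at every good place. The constant is sharp for every $n$.

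We also determine when a density threshold exists over a general coefficient ring. For representations there is always one, but it can be exponentially small in $n$. For pseudo-representations in residue characteristic $\ell$ there is one if and only if $\ell>n$, and $1/(2n^2)$ suffices once $\ell\geq 2n+2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a totally real or CM field and $\ell$ a prime, and fix an isomorphism $\overline{\Q}_\ell\simeq\C$. Let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n(\A_F)$. At a finite place $v\nmid\ell$ where $\pi$ is unramified, write $t_v(\pi)$ for the trace of the Satake matrix of $\pi_v\otimes|\det|^{(1-n)/2}$. This Hecke eigenvalue lies in $\overline{\Z}_\ell$.

Ramakrishnan~\cite{Ra94b} conjectured that two cuspidal representations of $\GL(n)$ which agree outside a set of places of density less than $1/(2n^2)$ are isomorphic, and he proved this for $n=2$~\cite{Ra94a}. The constant comes from Serre's results on complex characters of finite groups. Rajan~\cite{Raj98} proved the corresponding statement for $\ell$-adic Galois representations, and this covers the representations $\pi$ above.

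Since the $t_v(\pi)$ are integers, the same question can be put for congruences: on how large a set of places must a congruence between Hecke eigenvalues be known, in order for it to hold at all of them? Rajan's proof passes to the algebraic monodromy group and uses orthogonality of characters, and neither tool is available modulo an ideal. The criteria of Sturm type for congruences modulo prime powers, such as those of Chen--Kiming--Rasmussen~\cite{CKR10}, are of a different nature and depend on the level and the weight.

For two such representations $\pi,\pi'$ and a non-zero ideal $\fa$ of $\overline{\Z}_\ell$, put
\begin{align*}
S_\fa(\pi,\pi')=\{v\nmid\ell \ :\ \pi_v,\pi'_v\text{ unramified},\ t_v(\pi)\not\equiv t_v(\pi') \bmod \fa\}.
\end{align*}

\begin{theorem}\label{t1}
(i) The set $S_\fa(\pi,\pi')$ is either empty or has density at least $1/(2n^2)$.

(ii) Let $F$ be a CM field containing an imaginary quadratic field. Take two systems of Hecke eigenvalues occurring in the $\overline{\F}_\ell$-cohomology of locally symmetric spaces for $\GL_n/F$. The set of $v$ at which their $T_v$-eigenvalues differ is either finite or has density at least $1/(2n^2)$.
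\end{theorem}

\begin{remark}
The bound in (i) is attained for every $n$ (Section~\ref{ex1}). There is no hypothesis on $\ell$, on $\fa$, or on the residual representations. For instance, if two newforms of levels $N,N'$ satisfy $a_p\equiv a'_p \bmod m$ for more than $7/8$ of the primes, then they do so for all $p\nmid NN'm$.
\end{remark}

Congruences among many forms at once are recorded by Hecke algebras, and these need not be principal ideal rings. So we ask what happens over an arbitrary commutative ring $R$. By the Chebotarev density theorem this is a question about finite groups. For a function $h$ on a finite group $G$, let $\mu(h)$ be the proportion of elements of $G$ at which $h$ is non-zero.

\begin{theorem}\label{t2}
Let $G$ be a finite group, and let $\rho,\rho':G\to\GL_n(R)$ have traces $T\neq T'$.

(i) Suppose that $R$ is Artinian local, and that either its maximal ideal is principal or $\rho$ is residually absolutely irreducible. Then
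\begin{align*}
\mu(T-T')\geq\frac1{2n^2}.
\end{align*}

(ii) There is a constant $c(n)>0$, depending only on $n$, such that $\mu(T-T')\geq c(n)$ for every commutative ring $R$.
\end{theorem}

\begin{remark}
Necessarily $c(n)\leq 2^{1-2n}$ (Section~\ref{ex2}), so Ramakrishnan's constant fails over general rings for every $n\geq3$. Our proof gives a procedure for computing an admissible $c(n)$, but no closed formula. For triangular representations it gives $1/(4^n-1)$, which is within a factor of two of the truth.
\end{remark}

At an Eisenstein maximal ideal, a Hecke algebra generally carries only a pseudo-representation. We use Chenevier's notion of a \emph{determinant}~\cite{Ch14}, which is recalled in Section~\ref{s1}.

\begin{theorem}\label{t3}
Let $T\neq T'$ be the traces of two $n$-dimensional determinants of a finite group over a commutative ring $R$.

(i) If $(2n+1)!$ is invertible in $R$, then
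\begin{align*}
\mu(T-T')\geq\frac1{2n^2}.
\end{align*}

(ii) If $n!$ is invertible in $R$, then
\begin{align*}
\mu(T-T')\geq\frac1{3\,(n+1)!\,n^{2n}}.
\end{align*}
\end{theorem}

\begin{remark}
In characteristic $\ell\leq n$ there is no positive lower bound at all (Section~\ref{ex3}), so the hypothesis of (ii) is exactly the right one. The hypothesis of (i) is of the right order: for each prime $\ell\geq17$ its conclusion fails in characteristic $\ell$ and dimension $3(\ell-1)$ (Section~\ref{ex2}).
\end{remark}

\begin{corollary}\label{cor}
Let $\ell\geq2n+2$, and let $\pi_1,\dots,\pi_r$ be regular algebraic cuspidal representations of $\GL_n(\A_F)$. Let $\Sigma_0$ be the set of finite places $v\nmid\ell$ at which they are all unramified. Let $\T$ be the $\Z_\ell$-subalgebra of $\overline{\Z}_\ell^{\,r}$ generated by the elements $t_v=(t_v(\pi_i))_i$ with $v\in\Sigma_0$.

If $\Sigma\subset\Sigma_0$ has upper density greater than $1-1/(2n^2)$, then the $t_v$ with $v\in\Sigma$ already generate $\T$.
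\end{corollary}

The examples referred to in the remarks are the following.

\begin{theorem}\label{t4}
There exist:
\begin{itemize}
\item[(a)] for every CM field $F$, every $n$, and every $\fa\neq0$ with $2n\notin\fa$, a pair $\pi,\pi'$ such that $S_\fa(\pi,\pi')$ has density $1/(2n^2)$;
\item[(b)] for $\ell\nmid r$ and $n\geq r(\ell-1)$, two $n$-dimensional representations over a finite local $\F_\ell$-algebra with $\mu(T-T')=\ell^{-r}$;
\item[(c)] for every $n$, two diagonal $n$-dimensional representations over a finite local $\F_2$-algebra with $\mu(T-T')=2^{1-2n}$;
\item[(d)] for $\ell\leq n$ and every $r\geq1$, two $n$-dimensional determinants over $\F_\ell[\eps]/(\eps^2)$ with $\mu(T-T')=\ell^{-r}$.
\end{itemize}
\end{theorem}

In characteristic zero, the support of $T-T'$ is bounded below by comparing moments. We replace moments by a dimension count, namely the uncertainty principle of Donoho--Stark~\cite{DS89} and Meshulam~\cite{Me92}, in the form valid over all fields due to Goldstein--Guralnick--Isaacs~\cite{GGI05}. When $R$ is a field, Theorem~\ref{t2}(i) follows at once from that principle.

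Over a general ring we can arrange that $T-T'$ takes values in a copy of the residue field. The difficulty is that its translates may then span a space of dimension much larger than $2n^2$. For large $\ell$ we control this space using Guralnick's theorem on complete reducibility~\cite{Gu99}, together with interpolation along cyclic subgroups as in the local decoding of Reed--Muller codes. For arbitrary rings we use a matrix identity over $\Z$, obtained by the Noetherian method of Cohen~\cite{Co67} and Sam--Snowden~\cite{SS17}.

In a related direction, C.-H.~Chen~\cite{Ch26} has recently proved strong multiplicity one results for Galois representations of function fields with coefficients in a local field of positive characteristic. Ramakrishnan's conjecture for cusp forms with no known Galois representation lies outside the scope of our methods.

Section~\ref{s1} recalls the results we use and proves two lemmas. Section~\ref{s2} treats the cases in which a dimension count suffices. Section~\ref{s3} deals with representations over arbitrary rings, and Section~\ref{s4} with determinants. Theorem~\ref{t4} is proved in Section~\ref{s5}.

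\section{Preliminaries}\label{s1}

Densities of sets of places are natural densities. We write $G_F$ for the absolute Galois group of $F$, and $\Frob_v$ for a geometric Frobenius element. Functions on a group are always extended linearly to the group algebra.

\subsection*{Galois representations}
To $\pi$ as in the introduction, Harris--Lan--Taylor--Thorne~\cite{HLTT16} and Scholze~\cite{Sc15} attach a continuous representation $r(\pi):G_F\to\GL_n(\overline{\Q}_\ell)$. By Varma~\cite[Theorem 1]{Va14}, at every $v\nmid\ell$ where $\pi$ is unramified, $r(\pi)$ is unramified and
\begin{align*}
\tr r(\pi)(\Frob_v)=t_v(\pi).
\end{align*}
After conjugation, $r(\pi)$ takes values in $\GL_n(\mathcal O)$, where $\mathcal O$ is the ring of integers of a finite extension of $\Q_\ell$.

To a system of eigenvalues as in Theorem~\ref{t1}(ii), Scholze~\cite{Sc15} attaches a continuous representation $G_F\to\GL_n(\overline{\F}_\ell)$. For almost all $v$, its trace at $\Frob_v$ is the eigenvalue of $T_v$, up to a non-zero normalising factor depending only on $v$ and $n$.

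\subsection*{Determinants}
Let $G$ be finite. An $n$-dimensional determinant of $G$ over $R$ is a homogeneous polynomial $D$ of degree $n$ over $R$, in the coordinates of $x=\sum_g X_g\,g$, such that $D(1)=1$ and $D(xx')=D(x)D(x')$ identically. The basic example is $\det\circ\rho$.

The characteristic polynomial of $x\in R[G]$ is $\chi_x(t)=D(t-x)$. The trace $T(x)$ is the coefficient of $t$ in $D(1+tx)$. It is linear in $x$, and $T(1)=n$ and $T(xx')=T(x'x)$. We use the following facts from \cite[Sections 1 and 2]{Ch14}.
\begin{itemize}
\item[(D1)] Newton's formulas relate the coefficients of $\chi_x$ to the $T(x^j)$. If $n!$ is invertible, these coefficients are therefore universal polynomials in the $T(x^j)$.
\item[(D2)] We have $T(z\chi_x(x))=0$ for all $x,z\in R[G]$.
\item[(D3)] We have $\sum_{\sigma\in S_{n+1}}{\rm sgn}(\sigma)\,T_\sigma(g_0,\dots,g_n)=0$. Here $T_\sigma$ is the product of the $T(g_{i_1}\cdots g_{i_s})$ over the cycles $(i_1\cdots i_s)$ of $\sigma$.
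\item[(D4)] Over an algebraically closed field, $D=\det\circ\rho$ for a semisimple representation $\rho$ of dimension $n$.
\end{itemize}

\subsection*{Complete reducibility}
Guralnick's theorem~\cite[Theorem A]{Gu99} states the following. Let $H$ be a finite group with no non-trivial normal $\ell$-subgroup. Then every faithful representation of $H$ of dimension at most $\ell-2$, over an algebraically closed field of characteristic $\ell$, is semisimple.

\subsection*{Supports of functions}
Let $k$ be a field. The algebra $k[G]$ acts on functions $h:G\to k$ by $(uh)(g)=h(gu)$.

\begin{lemma}[\cite{Me92,GGI05}]\label{unc}
If $h:G\to k$ is non-zero, then $\mu(h)\geq1/\dim k[G]h$. In particular, if $h$ factors through a quotient algebra of $k[G]$ of dimension at most $N$, then $\mu(h)\geq1/N$.
\end{lemma}

\begin{proof}
Choose a basis of $k[G]h$ consisting of translates of $h$. At each element of $G$ some translate of $h$ is non-zero, and hence so is some member of the basis. Thus the supports of the basis elements cover $G$, and each has size $\mu(h)|G|$.
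\end{proof}

Applying a ring homomorphism to $T-T'$ can only shrink its support. This allows the following reductions.

\begin{lemma}\label{red}
(i) It is enough to prove Theorem~\ref{t3} when $R$ is Artinian local, with algebraically closed residue field of positive characteristic.

(ii) Let $(R,\fm,k)$ be Artinian local, and let $T\neq T'$ be functions $G\to R$. After replacing $R$ by a quotient, we have
\begin{align}\label{socle}
T'-T=\eps f,\qquad \eps\neq0,\qquad \fm\eps=0,
\end{align}
for some $\eps\in R$ and some non-zero function $f:G\to k$. If $\eps\notin\fm$, then $R=k$.
\end{lemma}

\begin{proof}
(i) The two determinants are defined over a finitely generated subring $R_0$, which we choose to contain the inverse of the relevant factorial. By Krull's intersection theorem, a non-zero value of $T-T'$ stays non-zero in $R_1=R_0/\fm_0^j$ for some maximal ideal $\fm_0$ and some $j$. The ring $R_1$ is finite and local. If $k_0$ is its residue field, we pass to the faithfully flat extension $R_1\otimes_{W(k_0)}W(\overline{k}_0)$.

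(ii) Let $I$ be the ideal generated by the values of $T'-T$. Choose an ideal $I'\subset I$ with $I/I'\simeq k$. Replace $R$ by $R/I'$, and let $\eps$ generate $I/I'$.
\end{proof}

\section{Proof of Theorems~\ref{t1} and~\ref{t2}(i)}\label{s2}

\begin{proof}[Proof of Theorem~\ref{t2}(i)]
Both hypotheses pass to quotients of $R$, so we may assume~\eqref{socle}. Let $A$ be the image of $R[G]$ in $M_n(R)\times M_n(R)$ under $(\rho,\rho')$. Then $T'-T$ is a linear map $A\to\eps R$, and it vanishes on $\fm A$. Hence $f$ factors through the quotient $A/\fm A$ of $k[G]$. By Lemma~\ref{unc}, it is enough to show that $A$ is generated by $2n^2$ elements as an $R$-module.

If $\fm$ is principal, then every ideal of $R$ is principal. It follows by induction on $N$ that every submodule of $R^N$ has $N$ generators, and this settles the first case.

Now suppose that the reduction $\bar\rho$ is absolutely irreducible. The case $R=k$ has just been treated, so we may assume that $\eps\in\fm$. Then $\bar\rho$ and $\bar\rho'$ have the same trace. By Burnside's theorem $\bar\rho(k[G])=M_n(k)$, so the bilinear form
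\begin{align*}
(x,y)\mapsto\tr\bar\rho(xy)=\tr\bar\rho'(xy)
\end{align*}
has rank $n^2$. This forces $\bar\rho'(k[G])=M_n(k)$ as well. By Nakayama's lemma, both projections $A\to M_n(R)$ are surjective.

Let $(0,y)$ be in the kernel of the first projection. Then $(0,zy)\in A$ for all $z\in M_n(R)$, so $\tr(zy)\in\eps R$ for all $z$. Thus $y\in\eps M_n(R)$, and the kernel is a $k$-vector space of dimension at most $n^2$. The quotient $M_n(R)$ has $n^2$ generators, so $A$ has $2n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
(i) We may assume that $\fa$ is a proper ideal. Choose one ring $\mathcal O$ for both $r(\pi)$ and $r(\pi')$. The ring $R=\mathcal O/(\fa\cap\mathcal O)$ is finite and local, with principal maximal ideal. The two reductions factor through a finite Galois group $G$, and we call their traces $T$ and $T'$.

By the Chebotarev density theorem, $S_\fa(\pi,\pi')$ has density $\mu(T-T')$. If the set is non-empty, then $T\neq T'$ and Theorem~\ref{t2}(i) applies.

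(ii) Argue in the same way with Scholze's representations and $R=\overline{\F}_\ell$.
\end{proof}

\section{Proof of Theorem~\ref{t2}(ii)}\label{s3}

Let $X_1,X_2,\dots$ be $N\times N$ matrices whose entries are independent commuting variables. For a finite set $I$ of indices, let $X_I$ be the product of the $X_i$, $i\in I$, in increasing order, with $X_\emptyset=1$.

\begin{proposition}\label{ident}
For every $N$ there are an integer $d\geq1$ and polynomials $c_I$ in the entries of $X_1,\dots,X_d$, with integer coefficients, such that
\begin{align}\label{eqid}
X_1X_2\cdots X_d=\sum_{I\subsetneq\{1,\dots,d\}}c_I\,X_I.
\end{align}
\end{proposition}

\begin{remark}
Over $\Q$ one can take $d=N^2$, with conjugation-invariant $c_I$, by Razmyslov's work~\cite{Raz74}. In characteristic $\ell\leq N$, on the other hand, the invariants $\tr(X_1\cdots X_d)$ are indecomposable for all $d$~\cite{DKZ02}. So it is essential here that the $c_I$ need not be invariant.
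\end{remark}

\begin{proof}
Give the alphabet $\mathcal B=\{1,\dots,N\}^2$ a total order. For $b\in\mathcal B$, let $x_{i,b}$ be the $b$-entry of $X_i$, and let $E_b$ be the matrix unit. For a word $w=b_1\cdots b_m$, put $x_w=\prod_i x_{i,b_i}$.

Let $M_m$ be the free $\Z$-module with basis the matrices $x_wE_b$, where $w$ has length $m$. We order this basis by the lexicographic order of the words $wb$. The product $\Pi_m=X_1\cdots X_m$ lies in $M_m$.

For $m<m'$, choose an increasing map $\{1,\dots,m\}\to\{1,\dots,m'\}$ with image $I$, and a letter $b_i$ for each $i\notin I$. Renumbering the variables along this map and multiplying by $\prod_{i\notin I}x_{i,b_i}$ defines a linear map $M_m\to M_{m'}$, which we call an \emph{insertion}. The following properties are immediate.
\begin{itemize}
\item A composite of insertions is an insertion.
\item An insertion sends basis elements to basis elements and strictly preserves their order. So it sends leading terms to leading terms.
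\item If $w$ is obtained from $w'$ by deleting letters, then some insertion sends $x_wE_b$ to $x_{w'}E_b$.
\item An insertion sends $\Pi_m$ to a monomial times $X_I$.
\end{itemize}
Let $U_m\subset M_m$ be the span of the images of $\Pi_1,\dots,\Pi_{m-1}$ under all insertions, and put $U_m^+=U_m+\Z\Pi_m$. Insertions map $U_m^+$ into $U_{m'}$. We must show that $U_d^+=U_d$ for some $d$.

Suppose not. For each $m$, choose $u_m\in U_m^+\setminus U_m$ whose leading basis element is as small as possible, and write its leading term as $\lambda_m\,x_{w_m}E_{b_m}$. By Higman's lemma~\cite{Hi52}, there are $m_1<m_2<\cdots$ such that all the $b_{m_i}$ are equal and each $w_{m_i}$ is obtained from $w_{m_{i+1}}$ by deleting letters. Since $\Z$ is Noetherian, there is a $j$ such that
\begin{align*}
\lambda_{m_j}=\sum_{i<j}s_i\lambda_{m_i}\qquad\text{with }s_i\in\Z.
\end{align*}
For $i<j$, apply an insertion to $u_{m_i}$ to obtain $u'_i\in U_{m_j}$ with the same leading basis element as $u_{m_j}$. Then $u_{m_j}-\sum_{i<j} s_iu_i'$ lies in $U_{m_j}^+\setminus U_{m_j}$ and has a smaller leading basis element. This is a contradiction.
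\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}(ii)]
Take $d$ as in Proposition~\ref{ident} for $N=2n$. Put $h=T-T'$, which is a linear function of the matrix $\rho\oplus\rho'$. Fix $g\in G$ with $h(g)\neq0$.

Let $g_1,\dots,g_d\in G$, and define $g_I$ in the same way as $X_I$. Substitute $X_i=(\rho\oplus\rho')(g_i)$ in~\eqref{eqid} and multiply on the left by the image of $g(g_1\cdots g_d)^{-1}$. This gives
\begin{align*}
h(g)=\sum_{I\subsetneq\{1,\dots,d\}}c_I\,h\big(g\,(g_1\cdots g_d)^{-1}g_I\big),\qquad c_I\in R.
\end{align*}
So for every choice of the $g_i$, the function $h$ is non-zero at one at least of the $2^d-1$ elements $g(g_1\cdots g_d)^{-1}g_I$.

Now choose the $g_i$ independently and uniformly. For $i\notin I$, the letter $g_i$ occurs exactly once in $g(g_1\cdots g_d)^{-1}g_I$. Each of these elements is therefore uniformly distributed in $G$. Hence $1\leq(2^d-1)\mu(h)$, and we may take $c(n)=1/(2^d-1)$.
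\end{proof}

\begin{remark}
Whether $\Pi_d\in U_d$ is a finite question of linear algebra over $\Z$, so $d$ can be computed. For upper triangular matrices we have
\begin{align*}
\big(X_1-x_{1,(1,1)}\big)\big(X_2-x_{2,(2,2)}\big)\cdots\big(X_N-x_{N,(N,N)}\big)=0,
\end{align*}
since the $j$th factor maps the span of $e_1,\dots,e_j$ into that of $e_1,\dots,e_{j-1}$. This has the form~\eqref{eqid} with $d=N$, and gives the bound $1/(4^n-1)$ stated in the introduction.
\end{remark}

\section{Proof of Theorem~\ref{t3} and Corollary~\ref{cor}}\label{s4}

In proving Theorem~\ref{t3} we assume, by Lemma~\ref{red}, that $(R,\fm,k)$ is Artinian local and that $k$ is algebraically closed of characteristic $\ell>0$. Let $D,D'$ be the two determinants. By (D4), the reduction of $D$ comes from a semisimple representation $\bar\rho$ on an $n$-dimensional space $W$.

\begin{proof}[Proof of Theorem~\ref{t3}(i)]
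Here $\ell\geq2n+2$, and we may assume~\eqref{socle}. If $R=k$, then both determinants come from representations and Theorem~\ref{t2}(i) applies. So let $\eps\in\fm$. We shall show that $\mu(f)>1/(2n^2)$.

Let $J$ be the kernel of $k[G]\to\End(W)$, so that $\dim k[G]/J\leq n^2$. Put $V=k[G]f$.

\medskip\noindent\emph{Step 1. For every $y\in J$ we have $y^{n+1}V=0$.}

Lift $y$ to $\tilde y\in R[G]$, and let $\chi,\chi'$ be its characteristic polynomials for $D,D'$. Then $\chi\equiv t^n\bmod\fm$. By (D1), $\chi'=\chi+\eps q$ for some $q\in R[t]$. For $z\in R[G]$, property (D2) gives $T(z\tilde y\chi(\tilde y))=0$ and
\begin{align*}
T'(z\tilde y\chi(\tilde y))=-\eps\,T'(z\tilde y\,q(\tilde y))=0.
\end{align*}
The last equality holds because $\fm\eps=0$ and $T'$ reduces to $\tr\bar\rho$, which vanishes on $J$. Subtracting, we find that $f(zy^{n+1})=0$ for all $z\in k[G]$. As $f$ is a class function, $f(zy^{n+1}u)=0$ for all $z,u\in k[G]$. This is the claim.

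\medskip
It follows that the image of $J$ is a nil ideal in the image of $k[G]$ in $\End(V)$. So $J$ kills every composition factor of $V$, and these factors are all constituents of $W$.

The function $f(g)=(gf)(1)$ factors through the image of $G$ in $\GL(V\oplus W)$. We have no further need of $D$ and $D'$, so we replace $G$ by this image. Let $P$ be the kernel of $G$ on $W$, and put $\bar G=G/P$. For $x\in P$, Step 1 gives $(x-1)^{n+1}=0$ on $V\oplus W$, and so $x^\ell=1$. Thus $P$ is an $\ell$-group.

\medskip\noindent\emph{Step 2. The module $V^P$ is killed by $J$.}

The group $\bar G$ has the faithful semisimple representation $W$, so it has no non-trivial normal $\ell$-subgroup. Let $U$ be a $k[\bar G]$-module which is an extension of one constituent $W_1$ of $W$ by another, possibly isomorphic to it. Write $W=W_1\oplus W'$.

The module $U\oplus W'$ is faithful, because every constituent of $W$ is one of its composition factors. Its dimension is at most $2n\leq\ell-2$. By Guralnick's theorem, $U$ splits. So all extension groups over $k[\bar G]$ between constituents of $W$ vanish. The $k[\bar G]$-module $V^P$ is therefore a direct sum of constituents of $W$, and $J$ kills it.

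\medskip\noindent\emph{Step 3. The support of $f$ meets a proportion at least $1/n^2$ of the cosets of $P$.}

Since $P$ is an $\ell$-group, the module $k[P]f$ contains a non-zero $P$-fixed vector $h$. By Step 2, $k[G]h$ has dimension at most $n^2$, so $\mu(h)\geq1/n^2$ by Lemma~\ref{unc}. But $h(g)$ is a linear combination of the values $f(gx)$ with $x\in P$. Hence $h$ vanishes on every coset on which $f$ does.

\medskip\noindent\emph{Step 4. If $f(g)\neq0$, then $f$ is non-zero on more than half of $gP$.}

For $x\in P$, Step 1 gives
\begin{align*}
f(gx^j)=\sum_{i=0}^n\binom ji f\big(g(x-1)^i\big).
\end{align*}
This is a polynomial in $j\in\F_\ell$ of degree at most $n$, and it is non-zero at $j=0$. So it vanishes for at most $n$ of the values $j=1,\dots,\ell-1$. For each such $j$, the map $x\mapsto x^j$ permutes $P$. Averaging over $x$ and $j$, we see that $f$ vanishes on a proportion at most $n/(\ell-1)<1/2$ of $gP$.

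\medskip
Steps 3 and 4 together give $\mu(f)>1/(2n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(ii)]
Here $\ell>n$. In (D3), the permutations which fix the index $0$ contribute $T(g_0)\Delta(g_1,\dots,g_n)$, where
\begin{align*}
\Delta=\sum_{\sigma\in S_n}{\rm sgn}(\sigma)\,T_\sigma.
\end{align*}
We have $\Delta(1,\dots,1)=n!$, so the reduction of $\Delta$ is a non-zero function on $G^n$. It is multilinear in the $\bar\rho(g_i)$, and so it factors through the image of $k[G^n]$ in $\End(W)^{\otimes n}$. By Lemma~\ref{unc}, $\Delta$ is a unit on a proportion at least $n^{-2n}$ of $G^n$.

Fix $g_0$ with $T(g_0)\neq T'(g_0)$. Consider the non-empty words in $g_0,\dots,g_n$ with no repeated letter, other than the word $g_0$. There are fewer than $3\,(n+1)!$ of them. Each is uniformly distributed in $G$ when $(g_1,\dots,g_n)$ is uniform in $G^n$.

If $T$ and $T'$ agree on all of these words, then subtracting the two identities (D3) gives
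\begin{align*}
\big(T(g_0)-T'(g_0)\big)\,\Delta(g_1,\dots,g_n)=0,
\end{align*}
and $\Delta(g_1,\dots,g_n)$ is not a unit. Therefore $n^{-2n}\leq3\,(n+1)!\,\mu(T-T')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Choose $\mathcal O$ so that the $r(\pi_i)$ together give a representation $G_F\to\GL_n(\mathcal O^r)$, and let $T$ be its trace. The ring $\T$ is a finite $\Z_\ell$-module, hence closed in $\mathcal O^r$. By the Chebotarev density theorem, $T$ takes values in $\T$. By (D1), the determinant of the representation has coefficients in $\T$. For each $m$, the reduction of $T$ modulo $\ell^m\T$ factors through a finite Galois group. Again by (D1), it is the trace of a determinant of that group.

Let $\T_0$ be the subalgebra generated by the $t_v$ with $v\in\Sigma$, and put $B=\T\otimes_{\T_0}\T$. The two maps $\T\to B$ give two determinants over $B/\ell^mB$, with traces $T\otimes1$ and $1\otimes T$. These traces agree at $\Frob_v$ for $v\in\Sigma$, so they differ on a proportion less than $1/(2n^2)$ of the group. By Theorem~\ref{t3}(i) they are equal.

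As $m$ is arbitrary, $t\otimes1=1\otimes t$ in $B$ for every $t\in\T$. So every element of $B$ has the form $t\otimes1$, and
\begin{align*}
(\T/\T_0)\otimes_{\T_0}(\T/\T_0)=0.
\end{align*}
A non-zero finitely generated module surjects onto a residue field, and so has non-zero tensor square. Hence $\T=\T_0$.
\end{proof}

\section{Examples}\label{s5}

We now prove the four parts of Theorem~\ref{t4}.

\subsection{Sharpness of Theorem~\ref{t1}}\label{ex1}

We follow Serre's idea of twisting a representation whose trace is supported on the scalars. We then make the example regular algebraic without changing it modulo $\fa$.

Choose three distinct primes that are congruent to $1$ modulo $4n$ and unramified in $F$. The corresponding cyclotomic fields have totally real subfields $L_1,L_2,L_3$ of degrees $n,n,2$ respectively, and
\begin{align*}
\Gamma=\Gal(FL_1L_2L_3/F)\simeq(\Z/n)^2\times\Z/2.
\end{align*}
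Let $\zeta$ be a primitive $n$th root of unity. The cyclic shift and the matrix ${\rm diag}(1,\zeta,\dots,\zeta^{n-1})$ define a projective representation of $\Gal(FL_1L_2/F)$. We arrange that the subgroup fixing the CM field $L=FL_1$ acts diagonally.

By Tate's theorem~\cite[Section 6]{Se77}, every projective Artin representation of $G_F$ lifts to an Artin representation. Let $\tau$ be a lift. It is monomial, so $\tau=\Ind_L^F\psi$ for a character $\psi$ of finite order. Its trace is $n$ times a root of unity on elements fixing $FL_1L_2$, and is zero elsewhere.

Choose distinct integers $a_\sigma$, indexed by the embeddings $\sigma:L\to\C$, with $a_{\bar\sigma}=-a_\sigma$. The character $\prod_\sigma\sigma^{a_\sigma}$ sends units of $L$ to roots of unity, so it is the infinity type of an algebraic Hecke character $\eta$. After replacing $\eta$ by a power, we may assume that the associated $\ell$-adic character $\eta_\ell$ is congruent to $1$ modulo $\fa$.

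The conjugates of $\psi\eta$ under $\Gal(L/F)$ are distinct, so its automorphic induction to $\GL_n(\A_F)$ is cuspidal~\cite{AC89,He12}. Let $\pi$ be the twist of this induction by $|\det|^{(n-1)/2}$. It is regular algebraic because the $a_\sigma$ are distinct, and $r(\pi)=\Ind_L^F(\psi\eta_\ell)$. Thus $\tr r(\pi)\equiv\tr\tau\bmod\fa$.

Let $\omega$ be the quadratic character of $FL_3/F$, and put $\pi'=\pi\otimes\omega$. For almost all $v$,
\begin{align*}
t_v(\pi)-t_v(\pi')\equiv\big(1-\omega(\Frob_v)\big)\tr\tau(\Frob_v)\bmod\fa.
\end{align*}
Since $2n\notin\fa$, the right-hand side is non-zero for exactly one value of $\Frob_v$ in $\Gamma$. This proves (a).

\subsection{Representations in small characteristic}\label{ex2}

Let $\ell\nmid r$ and put $d=r(\ell-1)$. Let $k$ be a finite field of characteristic $\ell$ containing the $d$th roots of unity. Take
\begin{align*}
G=(\Z/\ell)^r,\qquad R=k[\eps_1,\dots,\eps_r]/(\eps_1^\ell,\dots,\eps_r^\ell).
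\end{align*}
For $t\in k$, define a character $\psi_t:G\to R^\times$ by
\begin{align*}
\psi_t(x)=\prod_{i=1}^r(1+t\eps_i)^{x_i},\qquad 0\leq x_i\leq\ell-1.
\end{align*}
This is a polynomial in $t$ of degree at most $d$, with constant term $1$. Let $e(x)$ be the coefficient of $t^d$. It is non-zero precisely when $x=(\ell-1,\dots,\ell-1)$. Summing over the $d$th roots of unity gives
\begin{align}\label{sum}
\sum_{t^d=1}\psi_t(x)=d+d\,e(x).
\end{align}
As $\ell\nmid d$, the traces of $\bigoplus_{t^d=1}\psi_t$ and of the trivial representation of dimension $d$ differ at a single element of $G$. Adding trivial summands to both proves (b).

For $r=3$ and $n=3(\ell-1)$, we have $\ell^{-3}<1/(2n^2)$ as soon as $\ell\geq17$. This is the failure mentioned after Theorem~\ref{t3}.

For (c), take $\ell=2$ and $r=d=2n-1$. Let $\rho$ be the sum of $n$ of the characters in~\eqref{sum}. Let $\rho'$ be the sum of the other $n-1$ and the trivial character. In characteristic $2$ we get $T-T'=d+de+1=e$, so $\mu(T-T')=2^{1-2n}$.

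\subsection{Determinants with no threshold}\label{ex3}

For $\ell=n=2$, the following example is essentially contained in the tangent space computation of \cite[Section 5]{Ch14}.

Let $G=(\Z/\ell)^r$, now written multiplicatively, and fix $g_0\neq1$. For an element $x$ of a group algebra of $G$, let $\varphi(x)$ be the coefficient of $g_0$. Let $a=a(x)$ be the sum of the coefficients, and put $y=x-a$.

Over a polynomial ring over $\Z_\ell$ we have $x^\ell\equiv a^\ell\bmod\ell$, so $y^\ell=\ell u$ with $u$ integral. Hence
\begin{align*}
\Lambda(x)=\sum_{j=1}^{\ell}\frac{(-1)^{j-1}}{j}\,a^{\ell-j}\varphi(y^j)
\end{align*}
is a homogeneous polynomial of degree $\ell$ in the coordinates of $x$, with coefficients in $\Z_\ell$. We claim that
\begin{align}\label{der}
\Lambda(xx')\equiv a(x')^\ell\Lambda(x)+a(x)^\ell\Lambda(x')\bmod\ell.
\end{align}

By homogeneity in $x$ and in $x'$, we may assume that $a(x)=a(x')=1$. We work over the $\ell$-adic completion of the polynomial ring. Since $y^j$ is divisible by $\ell^{\lfloor j/\ell\rfloor}$, the series
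\begin{align*}
\log x=\sum_{j\geq1}(-1)^{j-1}y^j/j
\end{align*}
converges, and $\log(xx')=\log x+\log x'$.

For $j>\ell$ we have $\lfloor j/\ell\rfloor>{\rm ord}_\ell(j)$, unless $\ell=2$ and $j=4$. In that case $y^4/4=u^2$ is a scalar modulo $2$, and $\varphi$ kills scalars. So $\Lambda(x)\equiv\varphi(\log x)\bmod\ell$ in all cases, and~\eqref{der} follows.

For $n\geq\ell$, the congruence~\eqref{der} shows that
\begin{align*}
D=a^n\qquad\text{and}\qquad D'=a^{n-\ell}\,(a^\ell+\eps\Lambda)
\end{align*}
are $n$-dimensional determinants over $\F_\ell[\eps]/(\eps^2)$. For $x=1+tg$ we have $y=t(g-1)$, and so $\Lambda(x)\equiv t\varphi(g)\bmod t^2$. The traces are therefore
\begin{align*}
T(g)=n,\qquad T'(g)=n+\eps\varphi(g).
\end{align*}
They differ only at $g_0$, which proves (d).

\end{document}
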